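\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{remarks}{Remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}
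\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Hamiltonian reduction counts submodules]{Quantum Hamiltonian reduction on a quiver counts submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a $D$--module attached to Lusztig's canonical basis, for any quiver without loops. We show that at every integral parameter the dimension of the quantum Hamiltonian reduction of $M$ is a number of points. It counts the submodules of a general module over the preprojective algebra that lie in the characteristic variety of $M$, weighted by the characteristic cycle. A similar positive formula gives every multiplicity of the base change group in $M$. This decides which of these modules are killed by Hamiltonian reduction or lost under shift functors, including at singular parameters and for wild quivers. For the structure sheaf it recovers a theorem of Derksen, Schofield and Weyman. The proof rests on an Ulrich property of the Hodge filtration.
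\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The spherical subalgebra of a symplectic reflection algebra of wreath product type is a quantum Hamiltonian reduction of differential operators on a space of quiver representations. This is proved in \cite{Go} for the cyclic quiver and in \cite{EGGO} in general. Representations of the algebra therefore arise as spaces of semi--invariants in equivariant $D$--modules, and changing the character gives a shift functor. Gordon ends \cite{Go} by asking when these functors are equivalences. What goes wrong is that a simple $D$--module can contain one character and miss another. So the underlying problem is to decide which characters a given $D$--module contains.

Previous work describes parameters at which all modules behave well. For the cyclic quiver the aspherical parameters were found in \cite{DG}. Losev proved localisation theorems for quivers of finite and affine type $A$, \cite{Lo}, and there are conjectures for all quivers in \cite{BL} and \cite{Lo}. For a general quiver there is an explicit exactness criterion, \cite{MN}, and localisation holds for sufficiently large parameters, \cite{BPW}. As explained in \cite[1.3]{Lo}, the general results give no estimate of the bad set.

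Here we treat one module and one character at a time. We solve the problem geometrically for the $D$--modules of the canonical basis, for every quiver without loops and every integral parameter.

\subsection{}
Let $Q$ be a finite quiver without loops, with vertex set $Q_0$, double $\overline{Q}$ and preprojective algebra $\Pi$. Oriented cycles are allowed. Write $\langle\ ,\ \rangle$ for the Euler form of $Q$ and $(\ ,\ )$ for its symmetrisation, and set $q(\beta)=\langle\beta,\beta\rangle$. The standard inner product on $\Z^{Q_0}$ is denoted by a dot, and the standard basis by $e_i$.

Fix a $Q_0$--graded vector space $V$ of dimension $\alpha$. Put $R=\Rep(Q,\alpha)$ and $G=\prod_i GL(V_i)$. Let $\Lambda\subset T^*R=\Rep(\overline{Q},\alpha)$ be the variety of nilpotent $\Pi$--modules. It has pure dimension $\dim R$, \cite[\S 12]{Lu1}.

By a \emph{Lusztig module} we mean one of the simple $G$--equivariant $D$--modules on $R$ that correspond to the canonical basis. The definition is recalled in \ref{hodge}. The characteristic variety $\Ch(M)$ of such a module lies in $\Lambda$, \cite[\S 13]{Lu1}, so its characteristic cycle is $\sum_Z m_Z[Z]$, where $Z$ runs over the irreducible components of $\Lambda$.

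For $\sigma\in\Z^{Q_0}$ set $\det^\sigma=\bigotimes_i(\det V_i)^{\sigma_i}$. If $\mu=(\mu^i)$ is a collection of partitions, with $\mu^i$ having at most $\alpha_i$ parts, set $S_\mu V=\bigotimes_i S_{\mu^i}V_i$. Every irreducible representation of $G$ has the form $S_\mu V\otimes\det^\sigma$. We study the spaces
$$M^{\mu,\sigma}=\Hom_G(S_\mu V\otimes{\det}^\sigma,M),\qquad M^\sigma=\Hom_G({\det}^\sigma,M).$$
The second is the quantum Hamiltonian reduction of $M$ at the parameter $\sigma$. Scalars act trivially on $M$, so $M^{\mu,\sigma}=0$ unless $|\mu|=-\sigma\cdot\alpha$.

\subsection{}\label{weight}
Given $\sigma$, define
$$w_i=\langle e_i,\alpha\rangle-\sigma_i,\qquad w_i^\pm=\max(\pm w_i,0),\qquad d=w\cdot\alpha-q(\alpha)=-\sigma\cdot\alpha .$$
Let $W^\pm$ be graded vector spaces of dimension $w^\pm$, regarded as semisimple $\Pi$--modules. Let $I^\pm$ be their injective hulls among locally nilpotent $\Pi$--modules, and set
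$$I_w=\ker(\phi:I^+\longrightarrow I^-)\qquad\text{for a general homomorphism }\phi.$$
For a component $Z$ of $\Lambda$, let $F_Z$ be the reduced projective variety of $\alpha$--dimensional submodules of $I_w$ whose isomorphism class lies in $Z$. It is empty or of pure dimension $d$. It carries tautological bundles $\VV_i$, and we write $s_\mu(\VV^*)$ for the product of the Schur classes $s_{\mu^i}(\VV_i^*)$.

\subsection{}
Our main result is the following.

\begin{thmA}
Let $M$ be a Lusztig module with characteristic cycle $\sum m_Z[Z]$. For all $\sigma$, and all $\mu$ with $|\mu|=d$,
$$\dim M^{\mu,\sigma}=\sum_Z m_Z\int_{F_Z}s_\mu(\VV^*).$$
In particular, if $\sigma\cdot\alpha=0$ then each $F_Z$ is finite and
$$\dim M^\sigma=\sum_Z m_Z\,|F_Z| .$$
Thus $M^\sigma\neq0$ if and only if some submodule of $I_w$ lies in $\Ch(M)$.
\end{thmA}

The parameter is not assumed to be dominant, regular or large. The bundles $\VV_i^*$ are globally generated, so each integral counts the submodules in $F_Z$ that satisfy general Schubert conditions. There is therefore no cancellation, and the set of irreducible representations of $G$ occurring in $M$ depends only on $\Ch(M)$.

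\subsection{}\label{ineq}
The criterion in Theorem A can be converted into inequalities of Horn type. Write $\hom(\ ,\ )$ for $\dim\Hom_\Pi(\ ,\ )$, and consider two conditions on a component $Z$. Each is to hold for all $X$ in some dense open subset of $Z$ and for all submodules $U\subseteq X$, where $\beta$ is the dimension vector of $U$:
\begin{itemize}
\item[(H)] $w\cdot\beta-q(\beta)\geq0$;
\item[(H$'$)] $w\cdot\beta-q(\beta)\geq2\hom(U,X/U)$.
\end{itemize}

\begin{thmB}
Let $M$ be a Lusztig module and suppose that $\sigma\cdot\alpha=0$.
\begin{enumerate}
\item If $M^\sigma\neq0$ then some component of $\Ch(M)$ satisfies {\rm (H)}.
\item If some component of $\Ch(M)$ satisfies {\rm (H$'$)} then $M^\sigma\neq0$.
\item Suppose that $w_i\geq0$ whenever $\alpha_i\geq2$. Then $M^\sigma\neq0$ if and only if some component of $\Ch(M)$ satisfies {\rm (H)}.
\end{enumerate}
\end{thmB}

Section 4 applies these theorems to shift functors. There we also obtain, for every generic stability condition, an explicit region of parameters on which reduction kills exactly the unstable Lusztig modules.

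\subsection{}
The closest earlier result is that of Derksen, Schofield and Weyman, \cite{DSW}, which equates the number of subrepresentations of a general representation with the dimension of a space of semi--invariant polynomials. It is the case $M=\OO_R$ of Theorem A (see \ref{examples}), and it extends the equality of Schubert numbers and Littlewood--Richardson coefficients; see also \cite{Be}. The module $I_w$ is a general copresentation in the sense of \cite{DF}.

The proof of Theorem A has two steps. First we show that the associated graded of the Hodge filtration of $M$ lies in a grade restriction window, in the spirit of \cite{Te}. Then a Koszul complex and the action of the scalars show that it gives an analogue of an Ulrich sheaf, \cite{ES}, on the variety of submodules of $I_w$. Associated graded sheaves of Lusztig's Hodge modules have been studied by Lan, \cite{La}, in connection with $K$--theoretic Hall algebras. The proof of Theorem B(2) is a dimension count modelled on Schofield's, \cite{Sc}.

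\subsection{}
We do not prove the localisation conjectures of \cite{BL} and \cite{Lo}. We consider only integral parameters and Lusztig modules, and outside the range of Theorem B(3) we have not closed the gap between (H) and (H$'$). Closing it would generalise the Knutson--Tao saturation theorem; see \ref{question}.

\section{Quivers}

\subsection{}
We work over $\C$. Maps between $Q_0$--graded spaces are understood to be graded. Put $n=\sum_i\alpha_i$ and, for any dimension vector $\beta$,
$$d^+(\beta)=w^+\cdot\beta-q(\beta).$$

A point $(x,j)$ of $A=T^*R\times\Hom(V,W^+)$ is \emph{stable} if $\ker j$ contains no non--zero subrepresentation of $x$. The group $G$ acts freely on the open set $A^s$ of stable points, and $\X=A^s/G$ is a smooth quasi--projective variety. A representation of $G$ gives a vector bundle on $\X$, and $V_i$ gives $\VV_i$. For a component $Z$ of $\Lambda$ let $L_Z\subset\X$ be the locus where $x\in Z$. It is empty or irreducible of dimension $d^+(\alpha)$, because $\dim R-\dim G=-q(\alpha)$. Let $L$ be the union of the $L_Z$.

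We realise $I^+$ as the space of linear maps $\Pi\to W^+$ that vanish on all sufficiently long paths. For a nilpotent module $X$ there is an isomorphism $\Hom(X,W^+)\cong\Hom_\Pi(X,I^+)$ which sends $j$ to the map $v\mapsto(p\mapsto jpv)$. This map is injective exactly when the pair is stable. So $L$ is projective, and its points are the $\alpha$--dimensional submodules of $I^+$; see \cite{Lu2} and \cite{ST}.

\subsection{}\label{general}
Every submodule of $I^+$ of total dimension at most $n$ lies in the finite dimensional submodule $I^+_n$ of maps vanishing on paths of length at least $n$. A homomorphism $I^+_n\to I^-$ is the same thing as a linear map $I^+_n\to W^-$, and the two kill the same submodules. Every such linear map has the form $f\mapsto\sum\phi_pf(p)$. Here $p$ runs over the paths in $\overline{Q}$ of length less than $n$, and $\phi_p$ maps $W^+$ at the head of $p$ to $W^-$ at its tail.

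Let $\Phi$ be the vector space of collections $\phi=(\phi_p)$. The word ``general'' in \ref{weight} refers to this space. Each $\phi\in\Phi$ gives a section
$$s_\phi=\sum_p\phi_p\,j\,p$$
of the bundle $\Hom(\VV,W^-)$ on $\X$, which has rank $w^-\cdot\alpha$. At a stable point the maps $jp$ with $p$ of length less than $n$ have no common kernel, so these sections generate the bundle. The zero set of $s_\phi$ on $L_Z$ is $F_Z$.

\begin{lem}
Let $\GG$ be a coherent sheaf on $\X$, set--theoretically supported on $L$, with multiplicity $m_Z$ along $L_Z$. The following hold for general $\phi$.
\begin{enumerate}
\item Each $F_Z$ is empty or of pure dimension $d$.
\item The Koszul complex of $s_\phi$, tensored with $\GG$, has cohomology only in degree zero. This cohomology sheaf $\GG_\phi$ has support of dimension at most $d$, and its $d$--dimensional cycle is $\sum m_Z[F_Z]$.
\end{enumerate}
\end{lem}

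\begin{proof}
The universal zero locus $\YY\subset\X\times\Phi$ is a vector subbundle of corank $w^-\cdot\alpha$. Hence the universal Koszul complex, tensored with $\GG$, resolves the pullback of $\GG$ to $\YY$. If $L_Z$ is non--empty, the part $\YY_Z$ of $\YY$ over it is integral of dimension $\dim\Phi+d$. The general fibre of $\YY_Z\to\Phi$ is therefore empty, or reduced of pure dimension $d$. This gives (1).

Filter $\GG$ with factors that are torsion free of rank one on irreducible subvarieties of $L$. The subvariety $L_Z$ occurs $m_Z$ times. The pullbacks of the factors to $\YY$ are flat over a dense open subset of $\Phi$, and those with support of dimension less than $d^+(\alpha)$ have general fibre supported in dimension less than $d$. Restricting to a general fibre gives (2).
\end{proof}

\subsection{}\label{fibre}
We need one estimate for the submodules containing a given one.

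\begin{lem}
Let $U\subset I^+$ be a submodule of dimension $\beta$. The set of $X\in L$ with $X\supseteq U$ and $\hom(U,X/U)=h$ has dimension at most $d^+(\alpha)-d^+(\beta)+h$.
\end{lem}

\begin{proof}
Let $\gamma=\alpha-\beta$, and let $Y$ be a nilpotent module of dimension $\gamma$ with $\hom(U,Y)=h$. There is an exact sequence
$$0\to\Hom_\Pi(Y,U)\to\Hom_\Pi(Y,I^+)\to\Hom_\Pi(Y,I^+/U)\to\Ext^1_\Pi(Y,U)\to0 .$$
By \cite[Lemma 1]{CB} we have $\dim\Ext^1_\Pi(Y,U)=\hom(Y,U)+\hom(U,Y)-(\beta,\gamma)$. So
$$\hom(Y,I^+/U)=w^+\cdot\gamma-(\beta,\gamma)+h.$$
The set in question is the quotient, by a free action of $\prod GL_{\gamma_i}$, of the set of pairs consisting of such a $Y$ and an injection $Y\to I^+/U$. The nilpotent variety for $\gamma$ has dimension $\sum\gamma_i^2-q(\gamma)$. So the quotient has dimension at most $w^+\cdot\gamma-(\beta,\gamma)-q(\gamma)+h$, which is the stated bound.
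\end{proof}

\subsection{}\label{criteria}
We can now compare the conditions of \ref{ineq} with the existence of submodules.

\begin{prop}
Suppose that $d=0$, and let $Z$ be a component of $\Lambda$.
\begin{enumerate}
\item If $F_Z\neq\emptyset$ then $Z$ satisfies {\rm (H)}.
\item If $Z$ satisfies {\rm (H$'$)} then $F_Z\neq\emptyset$.
\item If $Z$ satisfies {\rm (H)}, and $w_i\geq0$ whenever $\alpha_i\geq2$, then $F_Z\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Having a submodule of dimension $\beta$ is a closed condition. So if (H) fails, there is a $\beta$ with $w\cdot\beta<q(\beta)$ such that every module in $Z$ has a submodule of dimension $\beta$. By Lemma \ref{general}(1), with $\beta$ in place of $\alpha$, the module $I_w$ has no such submodule.

For (2) and (3), note first that $L_Z\neq\emptyset$. Indeed, if the simple module at $i$ occurs $k\geq1$ times in the socle of a general $X\in Z$, then (H) gives $k^2\leq kw_i$. So $k\leq w_i^+$, and $X$ embeds in $I^+$.

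(2) The projection $\YY_Z\to\Phi$ is proper. Let $c$ be the codimension of its image $C$. We must show that $c=0$. Choose a dense open subset $\YY^\circ\subseteq\YY_Z$ that is smooth over $C$ and on which the inequalities (H$'$) hold. Let $\YY_2$ be a component of $\YY^\circ\times_C\YY^\circ$. Then
$$\dim\YY_2=2\dim\YY_Z-\dim C=\dim\Phi+2d^+(\alpha)-2w^-\cdot\alpha+c .$$
For a point $(X,X',\phi)$ of $\YY_2$ put $U=X\cap X'$. After shrinking $\YY_2$ we may assume that $\beta=\dim U$, $h=\hom(U,X/U)$ and $h'=\hom(U,X'/U)$ are constant.

Now count parameters. There are $d^+(\alpha)$ for $X$. There are at most $h$ for $U\subseteq X$, since $\Hom_\Pi(U,X/U)$ is the tangent space to the variety of submodules of $X$. By Lemma \ref{fibre} there are at most $d^+(\alpha)-d^+(\beta)+h'$ for $X'$. Finally $\phi$ kills $X+X'\subseteq I_n^+$, which imposes $w^-\cdot(2\alpha-\beta)$ independent linear conditions. Hence
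$$\dim\YY_2\leq\dim\Phi+2d^+(\alpha)-d^+(\beta)+h+h'-w^-\cdot(2\alpha-\beta).$$
Comparing the two displays gives $c\leq h+h'-\big(w\cdot\beta-q(\beta)\big)$. By (H$'$) for $X$ and for $X'$, the right hand side is at most zero.

(3) Let $J=\{i:\alpha_i=1,\ w_i<0\}$. For $K\subseteq J$ consider the morphism
$$\rho_K:L_Z\longrightarrow\prod_{i\in K}\PP\big((I^+_n)_i\big),\qquad X\longmapsto(X_i)_{i\in K}.$$
By hypothesis, $F_Z$ is the preimage under $\rho_J$ of a product of general linear subspaces of codimensions $w_i^-$. Since $d=0$, these codimensions add up to $\dim L_Z$. An irreducible subvariety of a product of projective spaces meets such a product, of complementary dimension, if and only if for each $K$ its projection to the factors in $K$ has dimension at least the sum of the corresponding codimensions, \cite[Theorem A]{CCLMZ}. So it is enough to prove
\begin{equation}\label{rado}
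\dim\rho_K(L_Z)\geq\sum_{i\in K}w_i^-\qquad\text{for all }K\subseteq J .
\end{equation}
The case $K=J$ then ensures that $\rho_J(L_Z)$ has the right dimension.

For general $X\in L_Z$, let $U$ be the submodule generated by the lines $X_i$ with $i\in K$, and let $\beta=\dim U$. Every $X'$ in the fibre of $\rho_K$ through $X$ contains $U$. Moreover $X'/U$ vanishes at the vertices in $K$, so $\hom(U,X'/U)=0$. By Lemma \ref{fibre} this fibre has dimension at most $d^+(\alpha)-d^+(\beta)$. Therefore $\dim\rho_K(L_Z)\geq d^+(\beta)$. By (H) we have $d^+(\beta)\geq w^-\cdot\beta$, and \eqref{rado} follows.
\end{proof}

\subsection{}\label{window}
Fix a flag $0=V^0\subset V^1\subset\dots\subset V^n=V$ of graded subspaces, in which the line $\ell_k=V^k/V^{k-1}$ sits at the vertex $i_k$. Let $B\subseteq G$ be its stabiliser, so that each $\ell_k$ is a character of $B$. Put $\beta^k=\dim V^k$ and
$$c_k=w^+_{i_k}+\beta^{k-1}_{i_k}-(e_{i_k},\beta^{k-1}).$$
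Let $Y\subseteq A$ be the linear subspace of pairs $(x,j)$ for which $x$ preserves the flag, and let $Y^s=Y\cap A^s$.

\begin{lem}
Let $\lambda=\bigotimes_k\ell_k^{-a_k}$, with $a_k>-c_k$ for every $k$. Then restriction is an isomorphism
$$R\Gamma([Y/B],\lambda)\xrightarrow{\ \sim\ }R\Gamma([Y^s/B],\lambda).$$
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $Y'$ and $B'$ be the objects attached to $V'=V^{n-1}$. Write $i=i_n$, $a=a_n$ and $\lambda=\lambda'\otimes\ell_n^{-a}$. Put
$$N^0=V'_i,\qquad N^1=W^+_i\oplus\bigoplus_{i\to i'}V'_{i'},$$
where the sum is over the arrows of $\overline{Q}$ leaving $i$. Then $\dim N^1-\dim N^0=c_n$. The map $j$ and these arrows define a map $\partial:N^0\to N^1$ of bundles on $Y'$. As there are no loops,
$$Y=Y'\times\Hom(\ell_n,N^1),\qquad B=(B'\times\C^*)\ltimes\Hom(\ell_n,N^0),$$
and the vector group $\Hom(\ell_n,N^0)$ acts by translations through $\partial$.

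Let $p:[Y/B]\to[Y'/B']$ be the projection. We compute $Rp_*\lambda$ by taking the Chevalley--Eilenberg complex of the vector group and then the $\C^*$--invariants. The result is a finite complex with terms
$$\lambda'\otimes\Sym^{a-t}(N^1)^*\otimes\textstyle\bigwedge^t(N^0)^*,\qquad0\leq t\leq a .$$
Each weight of $(N^0)^*$ or $(N^1)^*$ is trivial or some $\ell_k^{-1}$ with $k<n$. So these terms are filtered by characters of $B'$ whose exponents are at least $a_1,\dots,a_{n-1}$. By induction, restriction is an isomorphism
$$R\Gamma([Y/B],\lambda)\xrightarrow{\ \sim\ }R\Gamma\big(p^{-1}[Y'^s/B'],\lambda\big).$$

Over $Y'^s$ the map $\partial$ is injective, because a vector in its kernel spans a subrepresentation inside $\ker j$. Thus $\NN=\coker\partial$ is a vector bundle of rank $c_n$, and $p^{-1}[Y'^s/B']$ is the quotient by $\C^*$ of the total space of $\Hom(\ell_n,\NN)$. A point over $Y'^s$ is unstable exactly when some vector of $V_i\setminus V'_i$ is killed by $j$ and by all arrows. This says that the point lies on the zero section. Hence $[Y^s/B]$ is the projective bundle $\PP(\NN)$, with $\ell_n=\OO(-1)$.

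Since $a>-c_n$, the derived direct image of $\OO(a)$ from $\PP(\NN)$ is $\Sym^a\NN^*$, understood as zero if $a<0$. The direct image from the total space modulo $\C^*$ is the same, and restriction identifies the two. This completes the induction.
\end{proof}

\section{Differential operators}

\subsection{The Hodge filtration}\label{hodge}
Keep the flag of \ref{window}. Let $R_B\subseteq R$ be the subspace of representations preserving it, and consider the projective morphism
$$\pi:\widetilde{R}=G\times_BR_B\longrightarrow R .$$
The cohomology modules of the direct image $\pi_+\OO_{\widetilde R}$ are semisimple. The Lusztig modules are their simple summands, as the sequence $(i_1,\dots,i_n)$ varies.

The complex $\pi_+\OO_{\widetilde R}$ is the direct image of the Spencer complex with terms $\omega_{\widetilde R/R}\otimes\bigwedge^tT_{\widetilde R}\otimes\pi^*D_R$ in degree $-t$. This has a $G$--stable filtration by order. Its associated graded is the Koszul complex on $\widetilde R\times R^*$, twisted by $\omega_{\widetilde R/R}$, of the section of $T^*\widetilde R$ given by pulling back covectors; see \cite{Lau}. Let $\KK$ be the derived direct image of this twisted Koszul complex on $T^*R=R\times R^*$.

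We use the following facts from Saito's theory, \cite[\S 5.3]{Sa}. The filtered complex $\pi_+\OO_{\widetilde R}$ is strict. Its cohomology modules $\mathcal{H}^k$, with the induced filtrations, underlie polarisable Hodge modules. In the filtered derived category it is the direct sum of the $\mathcal{H}^k[-k]$. Consequently the $k$th cohomology sheaf of $\KK$ is $\gr\mathcal{H}^k$, and, if we forget the $G$--action,
\begin{equation}\label{split}
\KK\cong\bigoplus_k\gr\mathcal{H}^k[-k].
\end{equation}
The isotypic components of the $D$--module $\mathcal{H}^k$ are filtered direct summands. By the decomposition by strict support this reduces to the case of a variation of Hodge structure, which is \cite[1.13]{De}. They are $G$--stable because $G$ is connected.

Now fix a Lusztig module $M$. Choose the flag and $k$ so that $M$ occurs in $\mathcal{H}^k$, with isotypic component $M^{\oplus r}$, and put
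$$\FF=\gr\big(M^{\oplus r}\big).$$
This is a $G$--equivariant coherent sheaf on $T^*R$, and it is a direct summand of a cohomology sheaf of $\KK$. Its cycle is $r\sum m_Z[Z]$. Since $G$ is reductive, its space of sections, which we also call $\FF$, is isomorphic to $M^{\oplus r}$ as a representation of $G$. The scalars in $G$ act trivially on $\widetilde R$ and on $R$, and hence on $\FF$.

Pull $\FF$ back to $A$, restrict it to $A^s$, and descend. We obtain a coherent sheaf $\FF_\X$ on $\X$, supported on $L$, with multiplicity $rm_Z$ along $L_Z$.

\subsection{}\label{restriction}
For $b\geq0$ and any $\mu$, consider the representation
$$E_b=\textstyle\bigwedge^b\Hom(V,W^-)^*\otimes S_\mu V^*\otimes{\det}^{-\sigma}.$$
The relation between $w$ and $\sigma$ in \ref{weight} is exactly what the next proof requires.

\begin{prop}
The sheaf $\FF_\X\otimes E_b$ has no higher cohomology, and
$$H^0(\X,\FF_\X\otimes E_b)=\big(\FF\otimes\Sym\Hom(V,W^+)^*\otimes E_b\big)^G .$$
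\end{prop}

\begin{proof}
For a $G$--equivariant complex $\GG$ on $T^*R$, let $H_u(\GG)$ be the local cohomology of its pullback to $A$, with supports in $A\setminus A^s$. Since $A$ is affine and $G$ is reductive, the proposition is equivalent to the vanishing of $(H_u(\FF)\otimes E_b)^G$. By \eqref{split}, the spectral sequence that computes $H_u(\KK)$ from the cohomology sheaves of $\KK$ degenerates. It is $G$--equivariant, so $H_u(\FF)$ is a subquotient of $H_u(\KK)$ as a representation of $G$. It is therefore enough to show that $(H_u(\KK)\otimes E_b)^G=0$.

The tangent bundle of $\widetilde R$ is an extension of the bundle induced from $\g/\bb$ by the bundle induced from $R_B$. The Koszul complex of the latter resolves the structure sheaf of the locus where the covector annihilates $R_B$. This is the locus where all arrows of $\overline{Q}$ preserve the flag. So the pullback of $\KK$ to $A$ has a finite filtration whose factors are shifts of the direct images, from $G\times_BY$, of the bundles induced from $\omega\otimes\bigwedge^t(\g/\bb)$. Here
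$$\omega=\det(\g/\bb)^{-1}\otimes\det(R/R_B)$$
is the character of $B$ that gives $\omega_{\widetilde R/R}$. Thus it suffices to check that each weight $\bigotimes_k\ell_k^{-a_k}$ of $\omega\otimes\bigwedge^t(\g/\bb)\otimes E_b$ satisfies the hypothesis of Lemma \ref{window}.

The weights of $\g/\bb$ are the $\ell_k^{-1}\ell_l$ with $k<l$ and $i_k=i_l$. The weights of $R/R_B$ are the $\ell_k^{-1}\ell_l$ with $k<l$, one for each arrow $i_k\to i_l$ of $Q$. Hence
$$\omega=\bigotimes_{k<l}(\ell_k^{-1}\ell_l)^{-\langle e_{i_k},e_{i_l}\rangle}.$$
Fix $k$ and put $i=i_k$. The contributions to $a_k$ are as follows.
\begin{itemize}
\item $\omega$ contributes $\langle\beta^{k-1},e_i\rangle-\langle e_i,\alpha-\beta^k\rangle=1+(e_i,\beta^{k-1})-\langle e_i,\alpha\rangle$.
\item $\det^{-\sigma}$ contributes $\sigma_i=\langle e_i,\alpha\rangle-w_i$.
\item $\bigwedge^t(\g/\bb)$ contributes at least $-\beta^{k-1}_i$.
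\item $\bigwedge^b\Hom(V,W^-)^*$ contributes at least $-w_i^-$.
\item $S_\mu V^*$ contributes at least $0$.
\end{itemize}
Since $w_i+w_i^-=w_i^+$, the sum is at least $1+(e_i,\beta^{k-1})-w_i^+-\beta_i^{k-1}=1-c_k$, as required.
\end{proof}

\subsection{The Ulrich property}\label{ulrich}
Suppose that $d\geq0$ and that $\phi$ is general. Apply Lemma \ref{general} to $\FF_\X$ and set
$$\mathcal{L}=(\FF_\X)_\phi\otimes{\det}^{-\sigma}.$$
This sheaf is supported on the variety of $\alpha$--dimensional submodules of $I_w$, and its $d$--dimensional cycle is $r\sum m_Z[F_Z]$.

\begin{thm}
If $|\mu|<d$ then $\mathcal{L}\otimes S_\mu\VV^*$ has no cohomology at all. If $|\mu|=d$ then it has no higher cohomology, and
$$H^0(\X,\mathcal{L}\otimes S_\mu\VV^*)\cong\Hom_G(S_\mu V\otimes{\det}^\sigma,\FF).$$
\end{thm}

\begin{proof}
By Lemma \ref{general}(2), the sheaf $\mathcal{L}\otimes S_\mu\VV^*$ has a resolution with $\FF_\X\otimes E_b$ in degree $-b$. Proposition \ref{restriction} computes the cohomology of these terms. The scalars in $G$ act on $\FF\otimes\Sym^a\Hom(V,W^+)^*\otimes E_b$ with weight $a+b+d-|\mu|$. So for $|\mu|\leq d$ this space has no invariants unless $a=b=0$ and $|\mu|=d$.
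\end{proof}

\subsection{Proofs of Theorems A and B}
Let $|\mu|=d$. By Theorem \ref{ulrich},
$$r\dim M^{\mu,\sigma}=\chi(\mathcal{L}\otimes S_\mu\VV^*).$$
Let $z=(z_{i,a})$ be the weights of $V^*$. The character of $S_\mu V^*$ is a product $s_\mu(z)$ of Schur polynomials. The polynomial $s_\mu(z-1)$, obtained by subtracting $1$ from each variable, is the character of a virtual representation $\xi$ of $G$. The difference $\xi-S_\mu V^*$ is an integral combination of the $S_\kappa V^*$ with $|\kappa|<d$. By the first part of Theorem \ref{ulrich},
$$\chi(\mathcal{L}\otimes S_\mu\VV^*)=\chi(\mathcal{L}\otimes\xi).$$
If $t$ denotes the Chern roots of the $\VV_i^*$, the Chern character of $\xi$ on $\X$ is $s_\mu(e^t-1)$. This equals $s_\mu(\VV^*)$ plus terms of degree greater than $d$. The support of $\mathcal{L}$ is projective of dimension at most $d$, so the Riemann--Roch theorem, \cite[Theorem 18.3]{Fu}, gives
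$$\chi(\mathcal{L}\otimes\xi)=r\sum_Zm_Z\int_{F_Z}s_\mu(\VV^*).$$
Dividing by $r$ proves Theorem A. Theorem B follows from Theorem A and Proposition \ref{criteria}. \qed

\subsection{Examples}\label{examples}
Suppose that $Q$ has no oriented cycles. Then $\OO_R$ is a Lusztig module, and its characteristic cycle is the zero section $Z$. The submodules of $I_w$ lying in $Z$ are the subrepresentations of the kernel of a general map between injective representations of $Q$. If $w=\langle-,\gamma\rangle$ for a dimension vector $\gamma$, this kernel is a general representation of dimension $\gamma$, and $\sigma=-\langle-,\gamma-\alpha\rangle$. In this case Theorem A is the theorem of \cite{DSW}.

For a case with other modules, take one arrow $1\to2$, with $\alpha=(2,2)$ and $\sigma=(s,-s)$. Then $w=(-s,s+2)$. There are three Lusztig modules: $\OO_R$, the simple module supported on the matrices of rank at most one, and the $\delta$--module. Their characteristic cycles are the three components of $\Lambda$. The module $I_w$ has exactly one submodule of dimension $(2,2)$. It lies in the first component if $s\geq0$, in the second if $s=-1$, and in the third if $s\leq-2$. This is the distribution of the powers $\det^s$ predicted by the roots $-1$ and $-2$ of the $b$--function of the $2\times2$ determinant.

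\section{Application: Shift functors}

\subsection{}\label{shift}
Let $D$ be the ring of differential operators on $R$, and let $\tau:\g\to D$ be the derivative of the action of $G$ on functions. For $\sigma\cdot\alpha=0$ put $\chi_\sigma(\xi)=\sum_i\sigma_i\Tr\xi_i$ and $P_\sigma=D/D(\tau-\chi_\sigma)(\g)$. Define
$$A_\sigma=P_\sigma^G,\qquad B_{\sigma',\sigma}=\Hom_G({\det}^{\sigma'-\sigma},P_\sigma).$$
Then $A_\sigma$ is an algebra acting on $M^\sigma$, and $B_{\sigma',\sigma}$ is an $(A_{\sigma'},A_\sigma)$--bimodule. Tensoring with it is the shift functor $S_{\sigma',\sigma}$. Multiplication gives a natural transformation $S_{\sigma,\sigma'}S_{\sigma',\sigma}\to\mathrm{id}$.

For the framed cyclic quiver with dimension vector $e_\infty+n\delta$, the main theorem of \cite{Go} identifies $A_\sigma$ with a spherical rational Cherednik algebra of $S_n\wr C_\ell$. These are then the shift functors of \cite[Section 4]{Go}. Let $w$ and $w'$ be attached to $\sigma$ and $\sigma'$ as in \ref{weight}.

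\begin{cor}
Let $M$ be a Lusztig module, and suppose that $I_w$ has a submodule in $\Ch(M)$. Then $N=M^\sigma$ is a simple $A_\sigma$--module of dimension $\sum m_Z|F_Z|$. The map
$$S_{\sigma,\sigma'}S_{\sigma',\sigma}N\longrightarrow N$$
is non--zero if and only if $I_{w'}$ also has a submodule in $\Ch(M)$.
\end{cor}

\begin{proof}
Theorem A gives the dimension of $N$. Any non--zero $v\in N$ generates $M$, so $M$ is a quotient of $P_\sigma$. Taking isotypic components shows that $M^{\sigma'}=B_{\sigma',\sigma}v$. With $\sigma'=\sigma$ this proves that $N$ is simple. In general, the image of the displayed map is $B_{\sigma,\sigma'}M^{\sigma'}$. This is zero if $M^{\sigma'}=0$, and otherwise it is $N$, by the same argument with $\sigma$ and $\sigma'$ exchanged. Now apply Theorem A to $\sigma'$.
\end{proof}

If $\alpha_\infty=1$ at a framing vertex $\infty$, Theorem B(3) makes this a test by inequalities as soon as $w_i\geq0$ and $w'_i\geq0$ at the other vertices. For the cyclic quiver, with the framing arrow leaving $\infty$, the hypothesis is that $\sigma_i\leq0$ and $\sigma'_i\leq0$ on the cycle. It includes singular parameters.

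\subsection{}
Theorem B also gives an effective statement in every chamber. Call $\beta$ \emph{proper} if $0\leq\beta\leq\alpha$ and $\beta\neq0,\alpha$. Let $\theta\in\mathbb{R}^{Q_0}$ satisfy $\theta\cdot\alpha=0$, and $\theta\cdot\beta\neq0$ for all proper $\beta$. A module of dimension $\alpha$ is \emph{$\theta$--stable} if $\theta\cdot\dim U>0$ for all its non--zero proper submodules $U$.

\begin{cor}
Suppose that $\sigma\cdot\alpha=0$ and that, for all proper $\beta$,
$$w\cdot\beta-q(\beta)\geq2\,\beta\cdot(\alpha-\beta)\ \text{ if }\theta\cdot\beta>0,\qquad w\cdot\beta-q(\beta)<0\ \text{ if }\theta\cdot\beta<0 .$$
Then a Lusztig module $M$ has $M^\sigma\neq0$ if and only if $\Ch(M)$ contains a $\theta$--stable module. If $\sigma'$ satisfies the same conditions, the map of Corollary \ref{shift} is surjective for every Lusztig module with $M^\sigma\neq0$.
\end{cor}

\begin{proof}
Stability is an open condition, and $\hom(U,X/U)\leq\beta\cdot(\alpha-\beta)$. So a component containing a stable module satisfies (H$'$). A component containing no stable module violates (H). Apply Theorem B and Corollary \ref{shift}.
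\end{proof}

\subsection{Question}\label{question}
Does the conclusion of Theorem B(3) hold for all $w$? By Theorem A, this asks whether $I_w$ has a submodule in $\Ch(M)$ whenever some component of $\Ch(M)$ satisfies (H).

\begin{remarks}
\begin{enumerate}
\item The inequalities {\rm (H)} cannot be improved far out along a wall. Let $\theta\in\Z^{Q_0}$ satisfy $\theta\cdot\alpha=0$. Suppose that every submodule $U$ of a general $X\in Z$ has $\theta\cdot\dim U\geq0$, and that $\hom(U,X/U)=0$ whenever equality holds. Then {\rm (H)} and {\rm (H$'$)} are equivalent for $w+m\theta$ when $m\gg0$.
\item For $M=\OO_R$ on a quiver without oriented cycles, a positive answer contains the saturation theorem of Derksen and Weyman, \cite{DW}, and hence that of Knutson and Tao, \cite{KT}. To see this, write
$$w\cdot\beta-q(\beta)=\langle\beta,\alpha-\beta\rangle-\sigma\cdot\beta.$$
If $\beta$ is the dimension of a subrepresentation of a general representation, the first term is non--negative by \cite{Sc}. If some positive multiple of $\sigma$ is the weight of a semi--invariant, then $\sigma\cdot\beta\leq0$ by \cite{Ki}. So {\rm (H)} holds. A positive answer in general would be a saturation theorem for the whole canonical basis.
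\end{enumerate}
\end{remarks}

\end{document}
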